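\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Va}{V^{\mathsf{app}}}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\e}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\Res}{Res}

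\title[A backward construction of vorticity blowup]{A backward construction of vorticity blowup\\ in 2D compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Cialdea, Shkoller, and Vicol that the vorticity of a smooth, localized, non-vacuous 2D compressible Euler flow can blow up at the first singular time. We add an explicit swirl to a smooth self-similar implosion, complete the sum to an approximate solution of infinite order, and solve backward from the blowup time. The proof needs no stability analysis, and the solution is $C^\infty$ up to the blowup time away from the center.
\end{abstract}

\maketitle

\section{Introduction}

An isentropic ideal gas in the plane, with velocity $\uu$, density $\rho>0$, and adiabatic exponent $\gamma>1$, obeys
\begin{equation}\label{eq:classical}
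\pa_t(\rho\uu)+\div(\rho\uu\otimes\uu)+\tfrac1\gamma\nabla\rho^\gamma=0,\qquad \pa_t\rho+\div(\rho\uu)=0 .
\end{equation}
Its vorticity $\omega=\curl\uu$ satisfies
\begin{equation}\label{eq:transport}
(\pa_t+\uu\cdot\nabla)(\omega/\rho)=0 ,
\end{equation}
so it can become unbounded only if the density does. Smooth flows with unbounded density were found by Merle, Rapha\"el, Rodnianski, and Szeftel \cite{MRRS1,MRRS2}, but these flows are radial and have no vorticity. Chen, Cialdea, Shkoller, and Vicol \cite{CCSV} proved that an implosion can carry a swirl, and hence that the vorticity can blow up. They deduced this from a finite co-dimension stability theorem for the implosion. Our purpose is to prove their main theorem without any stability theory.

\subsection{Symmetric form and axisymmetry}
Let $\alpha=\frac{\gamma-1}2$, $\sigma=\frac1\alpha\rho^\alpha$, and $V=(\uu,\sigma)$. For smooth solutions with $\sigma>0$, \eqref{eq:classical} is the same as
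\begin{equation}\label{eq:euler}
\cE(V):=\pa_tV+Q(V,V)=0,\qquad
Q(V,\tilde V):=\bigl(\uu\cdot\nabla\tilde\uu+\alpha\sigma\nabla\tilde\sigma,\ \uu\cdot\nabla\tilde\sigma+\alpha\sigma\div\tilde\uu\bigr).
\end{equation}
This system is symmetric hyperbolic: $Q(V,\tilde V)=\sum_iQ_i(V)\pa_i\tilde V$, with symmetric matrices $Q_i(V)$ that are linear in $V$.

We call $V$ \emph{axisymmetric} if it is invariant under rotations about the origin. In polar coordinates this means that $\uu=u^R\ee_R+u^\theta\ee_\theta$, where $u^R,u^\theta,\sigma$ depend only on $R=|x|$ and $t$. Such a field is smooth in $x$ exactly when $u^R,u^\theta$ extend to smooth odd functions of $R$, and $\sigma$ to a smooth even function \cite{Wh}. Both $\pa_t$ and $Q$ preserve axisymmetry.

\subsection{The main result}
Put $\ell=1/\alpha$, $r_*=\frac{\ell+2}{\ell+\sqrt2}$, and $r_+=1+(1+\sqrt\ell)^{-2}$. For each $\gamma$ outside a countable exceptional set $\Gamma$, the paper \cite{MRRS1} provides a sequence of \emph{admissible} speeds $r$ in the range
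\begin{equation}\label{eq:range}
1<r<r_*\quad\text{if }\ell<2,\qquad\qquad r_*<r<r_+\quad\text{if }\ell>2,
\end{equation}
each with a smooth self-similar profile $(\bar U,\bar\Sigma)$; see Theorem~\ref{thm:profile}. The following statement contains \cite[Theorem~1.1]{CCSV}.

\begin{theorem}[\bf Main result]\label{thm:main}
Let $\gamma\notin\Gamma$ and let $r$ be admissible. There are $T>0$ and axisymmetric data with $\uu_0\in C_c^\infty(\R^2)$, $\sigma_0-1\in C_c^\infty(\R^2)$, and $\inf\sigma_0>0$, whose solution of \eqref{eq:euler} has the following properties.
\begin{itemize}
\item[(a)] It is $C^\infty$ on $(\R^2\times[0,T])\setminus\{(0,T)\}$. It satisfies $\inf\sigma>0$, and $(\uu,\sigma)=(0,1)$ outside a fixed ball.
\item[(b)] Uniformly for $\xi\ge0$,
\begin{equation}\label{eq:asym}
\lim_{t\uparrow T}\ r\,(T-t)^{\frac{r-1}r}\,(u^R,u^\theta,\sigma)\bigl((T-t)^{\frac1r}\xi,t\bigr)=\bigl(\bar U(\xi),0,\bar\Sigma(\xi)\bigr).
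\end{equation}
In particular $u^R$ and $\sigma$ blow up at time $T$.
\item[(c)] The vorticity blows up at the origin, and
\begin{equation}\label{eq:vort}
\lim_{t\uparrow T}\,(T-t)^{\frac{r-1}{\alpha r}}\,\omega(0,t)=\omega_0(0)\Bigl(\frac{\bar\Sigma(0)}{r\sigma_0(0)}\Bigr)^{\frac1\alpha}\neq0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}[\bf Regularity at the blowup time]
Away from $(0,T)$, the estimates stated in \cite{CCSV} control the solution and its first derivatives. Part (a) controls derivatives of every order.
\end{remark}

\begin{remark}[\bf Stability is not addressed]
Besides the existence statement above, \cite[Remark~1.2 and Theorem~4.1]{CCSV} describe a finite co-dimension set of blowup data in which the swirl ranges over an open set. We do not recover that additional information.
\end{remark}

\subsection{Related results}\label{sec:literature}

\subsubsection{Smooth implosions}
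Further profiles and stability results appear in \cite{BCG,CGSS}, and stable non-isentropic implosions in \cite{CSV}. Chen \cite{Ch} extended vorticity blowup to dimensions $d\ge3$ by developing the stability method of \cite{CCSV}. Cicortas, Rodnianski, and Sandine \cite{CRS} showed that the known isentropic implosions are unstable to shock formation.

\subsubsection{Backward constructions}
Building an accurate approximate solution and then solving backward from the singular time is a well-known method; see Merle \cite{Me}, Krieger, Schlag, and Tataru \cite{KST}, and recently Kadar \cite{Kad} and Kadar and Li \cite{KL}. The closest precedent for this paper is the work of Shao, Wei, and Zhang \cite{SWZ} on the defocusing wave equation. They expand around a relativistic Euler implosion, treat resonances through meromorphic dependence on the degree of homogeneity, sum the expansion with cutoffs, and solve backward. We take this scheme from them, although we use none of their results.

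\section{Main ideas of the proof and comparison with previous results}

From now on the blowup time is $t=0$, and we work on
\[
\Omega=\bigl(\R^2\times(-\infty,0]\bigr)\setminus\{(0,0)\}.
\]
Smoothness on $\Omega$ includes smoothness up to $\{t=0,\ x\ne0\}$. A function is \emph{homogeneous of degree} $z\in\mathbb C$ if $f(\lambda x,\lambda^rt)=\lambda^zf(x,t)$ for all $\lambda>0$.

Since $r_*\le r_+$ by the Cauchy--Schwarz inequality, \eqref{eq:range} implies $1<r<r_+$ and $r\ne r_*$. Hence
\begin{equation}\label{eq:beta}
\beta:=\ell(r-1)\in(0,1),\qquad \mu:=r-\beta>0 .
\end{equation}

\subsection{Self-similar blowup profiles}
Let $\xi=R|t|^{-1/r}$. The radial field $\bar V=(\bar\uu,\bar\sigma)$ defined by
\begin{equation}\label{eq:Vbar}
(\bar u^R,\bar u^\theta,\bar\sigma)=\tfrac1r|t|^{\frac1r-1}(\bar U,0,\bar\Sigma)(\xi)
\end{equation}
is homogeneous of degree $1-r$. Write $v=\xi+\bar U$ and $c=\alpha\bar\Sigma$. Then $\cE(\bar V)=0$ for $t<0$ if and only if
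\begin{equation}\label{eq:profile}
(r-1)\bar U+v\bar U'+c\bar\Sigma'=0,\qquad (r-1)\bar\Sigma+v\bar\Sigma'+c\,(\bar U'+\bar U/\xi)=0 .
\end{equation}
As in \cite{CCSV}, the existence of the profile is our starting point. It is the only non-classical result that we use.

\begin{theorem}[\bf Smooth profiles \cite{MRRS1}]\label{thm:profile}
For $\gamma\notin\Gamma$ and $r$ admissible, \eqref{eq:profile} has a solution in $C^\infty(\R)$ with $\bar U$ odd and $\bar\Sigma$ even and positive. For $\xi>0$ let $S=c/\xi$ and $w=-\bar U/\xi$. The curve $\xi\mapsto(S,w)$ lies on the graph of a function of $S$, and $\xi^r(S,w)$ has a finite limit $(S_\infty,w_\infty)$ as $\xi\to\infty$, with $S_\infty>0$.
\end{theorem}

Existence is \cite[Theorem~1.2]{MRRS1}. The description of the curve as a graph, and its asymptotics, are in \cite[Lemmas~3.1 and~3.2]{MRRS1}. In Appendix~\ref{app:profile} we deduce the following facts.

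\begin{lemma}[\bf Properties of the profile]\label{lem:profile}
\leavevmode
\begin{itemize}
\item[(a)] The function $m=\xi vc^\ell$ satisfies $m'=(2-\beta)\xi c^\ell$. Moreover $v/\xi>0$ on $\R$, and $\bar U'(0)=-\beta/2$.
\item[(b)] The function $v-c$ has exactly one zero $\xi_s$ in $[0,\infty)$, and $\xi_s>0$, $\kappa:=(v-c)'(\xi_s)>0$.
\item[(c)] The field $\bar V$ extends smoothly to $\Omega$, with $\bar\sigma>0$ on $\Omega$.
\end{itemize}
\end{lemma}

\subsection{The linearized equations and an explicit swirl}
The linearization of $\cE$ at $\bar V$ is
\[
\cL V=\pa_tV+Q(\bar V,V)+Q(V,\bar V).
\]
Let $V$ and $F$ be axisymmetric and homogeneous of degrees $z$ and $z-r$. For $t<0$, write their polar components as $|t|^{z/r}(U,A,\Sigma)(\xi)$ and $\frac1r|t|^{z/r-1}(G_U,G_A,G_\Sigma)(\xi)$. With $Y=(U,\Sigma)$ and $G=(G_U,G_\Sigma)$, the equation $\cL V=F$ becomes
\begin{subequations}\label{eq:ode}
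\begin{align}
vA'+(\bar U/\xi-z)A&=G_A, \label{eq:odeA}\\
MY'+(K-z)Y&=G, \label{eq:odeY}
\end{align}
\end{subequations}
where
\[
M=\begin{pmatrix}v&c\\c&v\end{pmatrix},\qquad
K=\begin{pmatrix}\bar U'&c'\\ \bar\Sigma'+c/\xi&\alpha(\bar U'+\bar U/\xi)\end{pmatrix}.
\]

By Lemma~\ref{lem:profile}(a) we have $vm'=(2-\beta)m$. This says that $A=m/\xi$ solves \eqref{eq:odeA} with $G_A=0$ and $z=1-\beta$. Physically, angular momentum and enclosed mass are both transported, so one may be taken proportional to the other. Let $\bar\rho=(\alpha\bar\sigma)^\ell$ and $x^\perp=(-x_2,x_1)$. In the original variables, a multiple of this solution is
\begin{equation}\label{eq:V1}
V_1=(\uu_1,0),\qquad \uu_1=\tfrac1{2-\beta}\,\bar\rho\,(x-rt\bar\uu)^\perp .
\end{equation}
It is smooth on $\Omega$ and homogeneous of degree $1-\beta$. At $t=-1$ we have $u_1^\theta=\frac{r^{-\ell}}{2-\beta}\frac m\xi$, whose curl is $(c/r)^\ell$. Therefore
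\begin{equation}\label{eq:V1prop}
\cL V_1=0,\qquad \curl\uu_1=\bar\rho .
\end{equation}
The degree of $V_1$ exceeds that of $\bar V$ by $\mu>0$. Thus $V_1$ has unbounded vorticity, and yet it is of lower order than $\bar V$ near the singular point.

\subsection{Outline of the proof}
We construct an exact solution that begins with $\bar V+V_1$.

\subsubsection*{Step 1: Formal series}
The operator $\cL$ is surjective between spaces of homogeneous functions with logarithmic factors (Section~\ref{sec:linear}). Hence $\bar V+V_1$ can be continued to a formal solution whose degrees increase in steps of $\mu$.

\subsubsection*{Step 2: Summation}
Two applications of Borel summation give an approximate solution whose error vanishes to infinite order at $t=0$ (Section~\ref{sec:approx}).

\subsubsection*{Step 3: Backward energy estimate}
The gradient of the approximate solution is $O(|t|^{-1})$. The standard $H^k$ estimate therefore loses only a power of $|t|$, which the error absorbs (Section~\ref{sec:backward}).

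\subsection{Comparison with \cite{CCSV} and \cite{SWZ}}
The decoupling of the swirl in \eqref{eq:ode}, the role of the inequality $\mu>0$, and the use of \eqref{eq:transport} at the origin all come from \cite{CCSV}. That proof runs forward in time, so it must establish decay. This takes repulsivity of the profile, specially designed weights, a compact perturbation argument, a spectral splitting of the semigroup, smoothness of the unstable modes, a fixed point argument to select the data, and separate far-field and trajectory estimates. None of these steps is needed here. We prescribe the vorticity at the singular time, so the unstable modes cannot cancel it.

The solution in \cite{SWZ} is controlled inside the backward light cone, whereas Theorem~\ref{thm:main}(a) concerns the whole plane. We obtain it by constructing every term on all of $\Omega$, where the far-field bounds follow from homogeneity.

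\subsection{Notation}
Let $\sd>0$ be the smooth function on $\Omega$ defined by $|x|^2\sd^{-2}+|t|\sd^{-r}=1$. It is radial and homogeneous of degree $1$. It satisfies $|x|\le\sd$, $|t|\le\sd^r$, and $\sd(0,t)=|t|^{1/r}$. For $a\in\R$ we use two classes of smooth functions on $\Omega$:
\begin{itemize}
\item $\cH_a$ consists of finite sums of terms $(\log\sd)^jf$, where $j\ge0$ is an integer and $f\in C^\infty(\Omega)$ is homogeneous of degree $a$;
\item $\cS_a$ consists of those $f$ with $|\nabla^k\pa_t^jf|\les_{j,k}\sd^{a-k-rj}$ on $\{\sd\le1\}$, for all $j,k\ge0$.
\end{itemize}
In either scale, $\pa_t$ lowers the index by $r$, and $Q$ sends the indices $a,b$ to $a+b-1$. Since $\{\sd=1\}$ is compact, a smooth homogeneous function of degree $a$ lies in $\cS_a$, and $\cH_a\subset\cS_b$ for $b<a$. The class $\cS_\infty=\bigcap_a\cS_a$ consists of the functions that extend smoothly to $(0,0)$ and vanish there to infinite order. We write $V_\infty$ for the constant state $(\uu,\sigma)=(0,1)$. Implicit constants may depend on $\gamma$, $r$, and the profile.

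\section{Linear solvability}\label{sec:linear}

\begin{proposition}\label{prop:onto}
For every $a\in\R$ and every axisymmetric $F\in\cH_{a-r}$, there is an axisymmetric $V\in\cH_a$ with $\cL V=F$.
\end{proposition}

We do not need to know at which degrees \eqref{eq:ode} is solvable. We solve it meromorphically in $z$ and then take a residue.

\subsection{Regular singular points}
Let $\DD\subset\mathbb C$ be a bounded open disc. We call $Y(x,z)$ a \emph{meromorphic family} if, for some holomorphic $p\not\equiv0$ on $\DD$, the product $p(z)Y(x,z)$ is smooth in $(x,z)$ and holomorphic in $z\in\DD$. The next lemma is the classical Frobenius method with a parameter.

\begin{lemma}\label{lem:frob}
Let $I\ni0$ be an open interval. Let the matrix $B(x,z)$ and the vector $g(x,z)$ be smooth on $I\times\mathbb C$ and entire in $z$. Suppose that $\det(n-B(0,\cdot))\not\equiv0$ for every integer $n\ge1$, and that $y(z)$ is meromorphic on $\mathbb C$ with $B(0,z)y(z)+g(0,z)=0$. Then there is a unique meromorphic family $Y$ on $I$ such that
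\[
x\,\pa_xY=BY+g,\qquad Y(0,z)=y(z).
\]
\end{lemma}

\begin{proof}
The equation is linear and is regular for $x\ne0$. It therefore suffices to work on a compact interval $J=[-\delta,\delta]\subset I$. Fix an integer $N>2\sup_{J\times\DD}|B|$.

Differentiating the equation $n$ times at $x=0$ expresses $(n-B(0,z))\pa_x^nY(0,z)$ through $g$ and lower derivatives of $Y$. This recursion determines the Taylor polynomial $P$ of degree $N-1$, with meromorphic coefficients. By construction $BP+g-x\pa_xP=x^Nh$ for a meromorphic family $h$. For $Y=P+x^NZ$ the equation reads $x\pa_xZ+NZ=BZ+h$. For smooth $Z$, this is equivalent to
\[
Z=\cT(BZ+h),\qquad \cT f(x)=\int_0^1\tau^{N-1}f(\tau x)\,d\tau .
\]
Give $C^k(J)$ the submultiplicative norm $\|f\|=\sum_{j\le k}\frac{\e^j}{j!}\sup_J|\pa_x^jf|$. Then $\|\cT\|\le1/N$. If $\e$ is small, depending on $k$, then also $\|B(\cdot,z)\|\le N/2$ for all $z\in\DD$. So the solution is unique, and it is given by $Z=\sum_{i\ge0}(\cT B)^i\cT h$. After multiplication by the denominator of $h$, this series converges in every $C^k(J)$, locally uniformly in $z$.
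\end{proof}

\subsection{Absence of solutions of very negative degree}

\begin{lemma}\label{lem:unique}
There is $C_0>0$ such that, for real $z<-C_0$, the only solution $Y\in C^1([0,\xi_s])$ of \eqref{eq:odeY} with $G=0$ is $Y=0$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is real. Pairing \eqref{eq:odeY} with $\xi Y$ and integrating by parts gives
\[
z\int_0^{\xi_s}\xi|Y|^2\,d\xi=\tfrac12\xi_s\,(Y\cdot MY)(\xi_s)+\int_0^{\xi_s}Y\cdot\bigl(\xi K-\tfrac12(\xi M)'\bigr)Y\,d\xi .
\]
The boundary term is nonnegative, because $M(\xi_s)$ has eigenvalues $0$ and $2c(\xi_s)$. The matrix $\xi K-\frac12(\xi M)'$ is smooth, and its symmetric part vanishes at $\xi=0$. Hence the right side is at least $-C_0\int_0^{\xi_s}\xi|Y|^2\,d\xi$, with $C_0$ independent of $z$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:onto}}
By linearity we may take $F=(\log\sd)^jf$, with $f$ homogeneous of degree $a-r$. Averaging over rotations, we may assume that $f$ is axisymmetric. The function $F_z=\sd^{z-a}f$ is entire in $z$ and homogeneous of degree $z-r$. Let $\DD=\{|z|<|a|+C_0+1\}$. We shall find a meromorphic family of axisymmetric fields $V_z$ on $\Omega$, homogeneous of degree $z$, such that
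\begin{equation}\label{eq:family}
\cL V_z=F_z .
\end{equation}
We first solve \eqref{eq:ode}. Its right sides are smooth in $\xi\in\R$ and entire in $z$, with $G_U,G_A$ odd and $G_\Sigma$ even.

\subsubsection*{The swirl}
Multiply \eqref{eq:odeA} by the smooth positive function $\xi/v$. The result has the form in Lemma~\ref{lem:frob} on $I=\R$, with $B(0,z)=\frac{z+\beta/2}{1-\beta/2}$ and $g(0,z)=0$. So there is a meromorphic solution with $A(0,z)=0$. By uniqueness it is odd in $\xi$.

\subsubsection*{The acoustic system at the center}
The matrix $M$ has eigenvalues $v\pm c$, with eigenvectors $e_\pm=(1,\pm1)/\sqrt2$. By Lemma~\ref{lem:profile}(a),(b) and parity, it is invertible for $|\xi|\neq\xi_s$. On $I=(-\xi_s,\xi_s)$, multiply \eqref{eq:odeY} by $\xi M^{-1}$. This gives the form in Lemma~\ref{lem:frob}, with $B(0,z)=\operatorname{diag}(-1,0)$ and $g(0,z)=0$. We obtain a meromorphic solution $P_0$ with $P_0(0)=0$. Taking $G=0$, we also obtain a meromorphic solution $H_0$ of the unforced equation with $H_0(0)=(0,1)$. By uniqueness, each has an odd first component and an even second component.

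\subsubsection*{The acoustic system at the sonic point}
On $(0,\infty)$, multiply \eqref{eq:odeY} by $(\xi-\xi_s)M^{-1}$. This matrix is smooth, and at $\xi_s$ it equals $\kappa^{-1}e_-e_-^{\mathsf T}$. In the variable $x=\xi-\xi_s$ we again have the form in Lemma~\ref{lem:frob}, now with
\[
B(0,z)=\kappa^{-1}e_-e_-^{\mathsf T}\bigl(z-K(\xi_s)\bigr).
\]
The eigenvalues are $0$ and $(z-k_0)/\kappa$, where $k_0=e_-\cdot K(\xi_s)e_-$, so the determinant condition holds. For $y=y_+e_++y_-e_-$, the condition on $y$ reads
\[
(z-k_0)\,y_-=y_+\,e_-\cdot K(\xi_s)e_+-e_-\cdot G(\xi_s,z).
\]
It determines $y_-$ meromorphically from $y_+$. The choice $y_+=0$ gives a meromorphic solution $P_1$ on $(0,\infty)$. The choice $y_+=1$, $G=0$ gives a meromorphic solution $H_1$ of the unforced equation with $e_+\cdot H_1(\xi_s)=1$.

\subsubsection*{Matching}
Let $z\in\DD$ be real, less than $-C_0$, and not a zero of the denominators of $H_0,H_1$. Suppose that $b_0H_0=b_1H_1$ at $\xi_s/2$, for some numbers $b_0,b_1$. Then this equality holds on $(0,\xi_s)$, and the two sides together define a smooth unforced solution on $[0,\xi_s]$. It vanishes by Lemma~\ref{lem:unique}. Evaluating at $0$ and at $\xi_s$ gives $b_0=b_1=0$.

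Thus $\det(H_0,H_1)(\xi_s/2,z)\not\equiv0$. By Cramer's rule there are meromorphic $b_0(z),b_1(z)$ such that $P_0+b_0H_0=P_1+b_1H_1$ at $\xi_s/2$, and hence on $(0,\xi_s)$. Gluing these solutions gives a meromorphic solution of \eqref{eq:odeY} on $(-\xi_s,\infty)$ with the required parity. Together with $A$, it defines a smooth solution $V_z$ of \eqref{eq:family} for $t<0$.

\subsubsection*{Extension to $t=0$}
In polar components, $\cL=\pa_t+\mathsf A\pa_R+\mathsf B$. By Lemma~\ref{lem:profile}(c), the matrices $\mathsf A,\mathsf B$ are smooth for $R>0$, $t\le0$. Homogeneity gives $R\pa_RV_z=zV_z-rt\pa_tV_z$. On the line $R=1$, equation \eqref{eq:family} therefore becomes
\[
(1-rt\mathsf A)\,\pa_tV_z+(z\mathsf A+\mathsf B)V_z=F_z .
\]
This linear ODE is regular near $t=0$. So $V_z(1,t)$ extends smoothly to $t=0$, with the same denominator in $z$. Since $V_z(R,t)=R^zV_z(1,tR^{-r})$, we have a meromorphic family on $\Omega$.

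\subsubsection*{The residue}
Define
\[
V=\operatorname{Re}\ \Res_{z=a}\ \frac{j!\,V_z}{(z-a)^{j+1}} .
\]
By \eqref{eq:family}, $\cL V=\pa_z^jF_z|_{z=a}=F$. The family $\sd^{a-z}V_z$ is homogeneous of degree $a$ for every $z$, and so are its Laurent coefficients at $z=a$. Expanding $\sd^{z-a}=\sum_k\frac{1}{k!}(z-a)^k(\log\sd)^k$ shows that $V\in\cH_a$. \qed

\section{Nonlinear construction}

\subsection{The exact solution and the proof of Theorem~\ref{thm:main}}
Let $a_n=1-r+n\mu$. Thus $\bar V$ has degree $a_0$, and $V_1$ has degree $a_1=1-\beta>0$. Fix $b\in(a_1,a_2)$. The two remaining steps are the following.

\begin{proposition}[\bf Approximate solution]\label{prop:approx}
There is an axisymmetric $\Va\in C^\infty(\Omega)$ such that:
\begin{itemize}
\item[(a)] $\Va=V_\infty$ for $|x|\ge1$, and $\sigma^{\mathsf{app}}\ge c_0-C|t|$ for some constants $c_0,C>0$;
\item[(b)] $\Va-\bar V-V_1\in\cS_b$;
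\item[(c)] $E=\cE(\Va)$ satisfies $\|E(t)\|_{H^k}\les_{k,N}|t|^N$ for all $k,N\ge0$ and $-1\le t<0$.
\end{itemize}
\end{proposition}

\begin{proposition}[\bf Correction]\label{prop:exact}
There are $T\in(0,1)$ and an axisymmetric $W\in C^\infty(\R^2\times[-T,0])$ such that $\cE(\Va+W)=0$ for $-T\le t<0$. The field $W$ is supported in $\{|x|\le1+\alpha\}$ and vanishes to infinite order at $t=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V=\Va+W$. It is smooth on $\Omega\cap\{t\ge-T\}$ and equals $V_\infty$ for $|x|\ge1+\alpha$. After decreasing $T$ we have $\sigma\ge c_0/2$. Take $V(\cdot,-T)$ as the initial data. Up to a translation of time by $T$, this proves (a).

Near $(0,0)$, the difference $V-\bar V-V_1$ obeys the bounds defining $\cS_b$. Since $b>a_1>0$, the field $V-\bar V$ is bounded there. Away from $(0,0)$ both $V$ and $\bar V$ are bounded. Hence $|t|^{\frac{r-1}r}\|V(t)-\bar V(t)\|_{L^\infty}\to0$, which by \eqref{eq:Vbar} is \eqref{eq:asym}. Both $u^R$ and $\sigma$ blow up, because $\bar U'(0)\ne0$ and $\bar\Sigma>0$. This proves (b).

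Finally, $\curl\bar\uu=0$, so \eqref{eq:V1prop} gives
\[
\omega(0,t)=\bar\rho(0,t)+O\bigl(|t|^{\frac{b-1}r}\bigr),\qquad
\bar\rho(0,t)=\bigl(\alpha\bar\Sigma(0)/r\bigr)^{\ell}\,|t|^{-\frac\beta r}.
\]
As $b-1>-\beta$, we get $\omega(0,t)/\bar\rho(0,t)\to1$. By (b), also $\rho(0,t)/\bar\rho(0,t)\to1$. Axisymmetry forces $\uu(0,t)=0$, so $(\omega/\rho)(0,t)$ is constant by \eqref{eq:transport}, and the constant must be $1$. Therefore $\omega_0(0)=(\alpha\sigma_0(0))^\ell\ne0$. Since $\frac\beta r=\frac{r-1}{\alpha r}$, the last display yields \eqref{eq:vort}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}\label{sec:approx}

\subsubsection*{The formal series}
Let $V_0=\bar V$, and let $V_1$ be as in \eqref{eq:V1}. Note that $a_i+a_j-1=a_{i+j}-r$. By Proposition~\ref{prop:onto} we can choose, inductively for $n\ge2$, axisymmetric fields $V_n\in\cH_{a_n}$ with
\[
\cL V_n=-\sum_{i=1}^{n-1}Q(V_i,V_{n-i})\in\cH_{a_n-r}.
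\]
Since $\cE(V_0)=0$ and $\cL V_1=0$, the partial sums $V_{\le N}=V_0+\dots+V_N$ satisfy
\begin{equation}\label{eq:partial}
\cE(V_{\le N})=\sum_{i,j\le N,\ i+j>N}Q(V_i,V_j)\in\cS_{a_N-r}.
\end{equation}

\subsubsection*{Summation at the singular point}
Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$. Choose $c_0\in(0,1]$ such that $\bar\sigma\ge2c_0\sd^{1-r}$. By scaling, the functions $\chi(\sd/\e)$ are bounded in $\cS_0$ uniformly in $\e\in(0,1]$. For $n\ge1$ we have $V_n\in\cS_{a_{n-1}+\mu/2}$, and $\sd\le\e$ on the support of $\chi(\sd/\e)$. We may thus choose $\e_n\le2^{-n}$ so small that
\begin{equation}\label{eq:borel}
\bigl|\nabla^k\pa_t^j\bigl(\chi(\sd/\e_n)V_n\bigr)\bigr|\le c_02^{-n}\,\sd^{a_{n-1}-k-rj}\qquad\text{for }j+k\le n .
\end{equation}
Define
\[
V^\flat=\chi(\sd)\bar V+\bigl(1-\chi(\sd)\bigr)V_\infty+\sum_{n\ge1}\chi(\sd/\e_n)V_n .
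\]
The sum is locally finite on $\Omega$, and $V^\flat=V_\infty$ where $\sd\ge1$. The series vanishes where $\sd\ge\frac12$, and by \eqref{eq:borel} it is bounded by $c_0\sd^{1-r}$. Hence $\sigma^\flat\ge c_0$ on $\Omega$.

For every $N\ge0$ we have
\begin{equation}\label{eq:asymsum}
V^\flat-V_{\le N}\in\cS_{a_N}.
\end{equation}
Indeed, fix $j,k$. The terms with $n>\max(N,j+k)$ are summed using \eqref{eq:borel}. What remains is a finite sum of elements of $\cS_{a_N}$, since $(1-\chi(\sd/\e_n))V_n$ and $(1-\chi(\sd))(V_\infty-\bar V)$ vanish near $(0,0)$.

Both $V^\flat$ and $V_{\le N}$ lie in $\cS_{1-r}$. So \eqref{eq:asymsum} gives $\cE(V^\flat)-\cE(V_{\le N})\in\cS_{a_N-r}$. By \eqref{eq:partial}, and because $a_N\to\infty$, we conclude that $E^\flat:=\cE(V^\flat)\in\cS_\infty$. Also $E^\flat=0$ for $|x|\ge1$.

\subsubsection*{Summation at the singular time}
We now add a field $Z$ that cancels the Taylor series of the error at $t=0$. We have
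\begin{equation}\label{eq:Z}
\cE(V^\flat+Z)=E^\flat+\pa_tZ+Q(V^\flat,Z)+Q(Z,V^\flat)+Q(Z,Z).
\end{equation}
Let $V_i^\flat$ and $E_i^\flat$ denote the $i$-th time derivatives at $t=0$. Set $Z_0=0$ and, for $x\ne0$,
\[
Z_{k+1}=-E^\flat_k-\sum_{i=0}^k\binom ki\Bigl(Q(V_i^\flat,Z_{k-i})+Q(Z_{k-i},V_i^\flat)+Q(Z_i,Z_{k-i})\Bigr).
\]
Each $E_k^\flat$ vanishes to infinite order at $x=0$, while each derivative of $V^\flat_i$ grows there at most like a power of $1/|x|$. By induction, each $Z_k$ is smooth on $\R^2$, axisymmetric, supported in $\{|x|\le1\}$, and vanishes to infinite order at $x=0$.

By Borel's lemma \cite[Theorem~1.2.6]{Ho}, if $\delta_k\in(0,1]$ tend to zero fast enough, then
\[
Z=\sum_{k\ge1}\chi(|t|/\delta_k)\,\frac{t^k}{k!}\,Z_k(x)
\]
is smooth on $\R^2\times(-\infty,0]$, with $\pa_t^kZ(\cdot,0)=Z_k$. It is supported in $\{|x|\le1,\ |t|\le1\}$. All its derivatives vanish at $(0,0)$, so $Z\in\cS_\infty$.

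Let $\Va=V^\flat+Z$. Part (a) holds because $|Z|\les|t|$. Part (b) follows from \eqref{eq:asymsum} with $N=2$. By \eqref{eq:Z}, $E\in\cS_\infty$, so $E$ is smooth on the closed half-space $\{t\le0\}$. It is supported in $\{|x|\le1\}$, and by the choice of the $Z_k$ all its time derivatives vanish at $t=0$. Taylor's formula gives (c). \qed

\subsection{Proof of Proposition~\ref{prop:exact}}\label{sec:backward}
We use the classical local theory of symmetric hyperbolic systems \cite{Ka}, \cite[Chapter~2]{Ma}. Data in $V_\infty+C_c^\infty$ generate a unique smooth solution of \eqref{eq:euler}, in either direction of time. The solution can be continued as long as its $W^{1,\infty}$ norm stays bounded. By uniqueness it inherits axisymmetry, and the support of $V-V_\infty$ spreads at speed at most $\alpha$.

Since $\Va\in\cS_{1-r}$, for $k\ge1$ and $\sd\le1$ we have $|\nabla^k\Va|\les\sd^{1-r-k}\le\sd^{-rk}\le|t|^{-k}$. Combined with Proposition~\ref{prop:approx}(a), this gives
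\begin{equation}\label{eq:typeI}
\|\nabla^k\Va(t)\|_{L^\infty}\les_k|t|^{-k},\qquad k\ge1,\quad -1\le t<0 .
\end{equation}

Let $t_n\uparrow0$, and solve \eqref{eq:euler} backward from the data $\Va(t_n)$ at time $t_n$. Write the solution as $\Va+W_n$. Omitting the index $n$, we have
\begin{equation}\label{eq:W}
\pa_tW+Q(\Va+W,W)+Q(W,\Va)=-E,\qquad W(t_n)=0 .
\end{equation}
Consider any interval $[t_*,t_n]\subset[-1,0)$ on which the solution exists and $\|\nabla W\|_{L^\infty}\le1$. All constants below are independent of $n$ and $t_*$.

Apply a spatial derivative $\pa^\nu$ of order $j$ to \eqref{eq:W}, and pair with $\pa^\nu W$ in $L^2$. Because the $Q_i$ are symmetric, the top-order term can be integrated by parts, at the cost of a factor $\|\nabla(\Va+W)\|_{L^\infty}\les|t|^{-1}$. The quadratic commutator obeys Moser's inequality \cite[Proposition~2.1]{Ma},
\[
\|\pa^\nu Q(W,W)-Q(W,\pa^\nu W)\|_{L^2}\les_j\|\nabla W\|_{L^\infty}\|\nabla^jW\|_{L^2}.
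\]
All other terms involving $W$ have the form $\nabla^{j+1-i}\Va\,\nabla^iW$ with $0\le i\le j$. By \eqref{eq:typeI},
\[
\Bigl|\frac d{dt}\|\nabla^jW\|_{L^2}^2\Bigr|\les_j\|\nabla^jW\|_{L^2}\Bigl(\sum_{i=0}^j|t|^{i-j-1}\|\nabla^iW\|_{L^2}+\|\nabla^jE\|_{L^2}\Bigr).
\]
Thus $I_k(t)=\sum_{j\le k}|t|^{2j}\|\nabla^jW\|_{L^2}^2$ satisfies $|I_k'|\le C_k|t|^{-1}I_k+\|E\|_{H^k}^2$. Integrating backward from $I_k(t_n)=0$, we find
\[
|t|^{-C_k}I_k(t)\le\int_t^{t_n}|\tau|^{-C_k}\|E(\tau)\|_{H^k}^2\,d\tau .
\]
Whatever the size of $C_k$, Proposition~\ref{prop:approx}(c) now gives
\begin{equation}\label{eq:flat}
\|W_n(t)\|_{H^k}\les_{k,N}|t|^N\qquad\text{for all }k,N\ge0 .
\end{equation}

Taking $k=3$ and $N=1$ gives $\|W_n(t)\|_{W^{1,\infty}}\le C|t|$. Fix $T\in(0,1)$ with $CT<\frac12$. By continuity and the continuation criterion, $W_n$ exists on $[-T,t_n]$ whenever $t_n>-T$. It satisfies \eqref{eq:flat} there for every $k$ and $N$, and it is supported in $\{|x|\le1+\alpha\}$.

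Every space-time derivative of $\Va$ is bounded by a power of $1/|t|$, and every space-time derivative of $E$ is $O(|t|^N)$ for all $N$. Hence \eqref{eq:W} and \eqref{eq:flat} show that every space-time derivative of $W_n$ is $O(|t|^N)$ for all $N$, uniformly in $x$ and $n$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty_{\rm loc}(\R^2\times[-T,0))$. The limit $W$ is axisymmetric, obeys the same support condition and bounds, and satisfies $\cE(\Va+W)=0$. These bounds allow us to extend $W$ smoothly to $t=0$, where it vanishes to infinite order. \qed

\appendix

\section{Properties of the profile and the proof of Lemma~\ref{lem:profile}}\label{app:profile}

\begin{proof}[Proof of (a)]
Multiplying the second equation in \eqref{eq:profile} by $\xi c^{\ell-1}$ gives
\[
\beta\xi c^\ell+\xi v(c^\ell)'+c^\ell(\xi\bar U)'=0 .
\]
Since $(\xi\bar U)'=(\xi v)'-2\xi$, this is $m'=(2-\beta)\xi c^\ell$. As $m(0)=0$ and $\beta<1$, we get $v>0$ for $\xi>0$. Evaluating \eqref{eq:profile} at $\xi=0$ gives $\bar U'(0)=-\beta/2$. So the even function $v/\xi$ is positive at $0$ as well.
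\end{proof}

For the other two parts, let a dot denote $\xi\frac d{d\xi}$. In the variables of Theorem~\ref{thm:profile}, the system \eqref{eq:profile} reads
\begin{equation}\label{eq:emden}
\begin{aligned}
(w-1)\dot w+\ell S\dot S+w^2-rw+\ell S^2&=0,\\
\alpha S\dot w+(w-1)\dot S+S\bigl((1+2\alpha)w-r\bigr)&=0 .
\end{aligned}
\end{equation}
As a linear system for $(\dot w,\dot S)$, it has determinant $\Delta=(1-w-S)(1-w+S)$. The second factor equals $(v+c)/\xi>0$, and the first equals $(v-c)/\xi$.

\begin{proof}[Proof of (b)]
We first show that $(\dot S,\dot w)$ never vanishes. If it did, \eqref{eq:emden} would give $(S,w)=\frac r{\ell+2}(\sqrt2,\ell)$. At this point $S+w=r/r_*\ne1$, so $\Delta\ne0$, and the point is an equilibrium of a regular ODE. By uniqueness the whole curve would be constant, which contradicts $S\to0$. Thus the curve is locally injective. It lies on a graph over $S$, so $\xi\mapsto S$ is locally injective, and hence strictly monotone.

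Eliminating $\dot w$ from \eqref{eq:emden} gives
\begin{equation}\label{eq:q}
\Delta\,(\dot S+S)=-\alpha S\,q(w),\qquad q(w)=w^2-(2-r+\beta)w+\beta .
\end{equation}
The discriminant of $q$ is
\[
\bigl(1-(r-1)(1+\sqrt\ell)^2\bigr)\bigl(1-(r-1)(1-\sqrt\ell)^2\bigr),
\]
which is positive because $1<r<r_+$. So $q$ has two simple roots.

At a zero of $1-w-S$ we have $q(w)=0$ and $S=1-w$. Since $S$ is monotone, there are at most two such zeros. Each is simple. Otherwise $\Delta=\dot\Delta=0$ there, and differentiating \eqref{eq:q} gives $q'(w)\dot w=0$. Then $\dot w=0$ and $\dot S=-\dot w=0$, which we have excluded.

Finally, $v-c$ is negative at $\xi=0$ and positive for large $\xi$. The number of its zeros is therefore odd, so it is one, and $(v-c)'>0$ at this zero.
\end{proof}

\begin{proof}[Proof of (c)]
Let $X=(S,w)$. Near $X=0$, the system \eqref{eq:emden} has the form $\dot X=-rX+\mathcal N(X)$, where $\mathcal N$ is smooth and vanishes to second order at $0$. Put $\eta=\xi^{-r}$ and $X=\eta\Phi(\eta)$. Then
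\[
\frac{d\Phi}{d\eta}=-\frac{\mathcal N(\eta\Phi)}{r\eta^2},
\]
and the right side is a smooth function of $(\eta,\Phi)$ near $(0,S_\infty,w_\infty)$. By Theorem~\ref{thm:profile}, $\Phi(\eta)\to(S_\infty,w_\infty)$ as $\eta\to0$. Hence $\Phi$ is smooth up to $\eta=0$. For $R>0$, \eqref{eq:Vbar} reads
\[
(\alpha\bar\sigma,-\bar u^R)=\tfrac1rR^{1-r}\,\Phi\bigl(|t|R^{-r}\bigr).
\]
This is smooth up to $t=0$, where $\alpha\bar\sigma=\frac1rS_\infty R^{1-r}>0$.
\end{proof}

\end{document}
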